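\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\add}{add}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathfrak N}

\begin{document}
\title[The Schr\"oder-Bernstein problem and pure-injectivity]{The Schr\"oder-Bernstein problem for general envelopes and pure-injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Schr\"oder-Bernstein theorem of Guil Asensio, Kalebo\u{g}az and Srivastava from modules invariant under endomorphisms of their $\X$-envelopes to modules invariant only under automorphisms. We also prove it whenever the envelope has a cotorsion endomorphism ring, which answers a question of those authors. We then determine when no hypothesis on the modules is needed. If $\X$ is the class of modules injective with respect to a set of monomorphisms, the problem has a positive solution for all $\X$-automorphism invariant modules if and only if it has one for the modules in $\X$, if and only if every module in $\X$ is pure-injective.
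\end{abstract}

\maketitle

\section{Introduction}

\noindent Two sets that embed in each other have the same cardinality, and the Schr\"oder-Bernstein problem asks for analogues of this fact in other categories. For modules, the basic positive result is due to Bumby \cite{Bumby}: injective, or even quasi-injective, modules that embed in each other are isomorphic. M\"uller and Rizvi \cite{MR} proved the same for continuous modules, and further classes are studied in \cite{DER,DR}. In the opposite direction, Asgharzadeh, Golshani and Shelah \cite{AGS} showed that over any ring which is not pure semisimple there are non-isomorphic modules, each isomorphic to a direct summand of the other. They also treat first-order classes of modules which are not superstable.

Guil Asensio, Kalebo\u{g}az and Srivastava \cite{GKaS} placed Bumby's theorem in the setting of general envelopes. Let $\X$ be a class of modules closed under isomorphisms and direct summands. A homomorphism $v_M:M\to X(M)$ with $X(M)\in\X$ is an \emph{$\X$-envelope} if every homomorphism from $M$ to a module in $\X$ factors through it, and every endomorphism $t$ of $X(M)$ with $tv_M=v_M$ is invertible. The class $\X$ is \emph{enveloping} if all modules have $\X$-envelopes. When $v_M$ is monic we regard $M$ as a submodule of $X(M)$. Following \cite{GKS}, we then call $M$ \emph{$\X$-automorphism invariant} (resp., \emph{$\X$-endomorphism invariant}) if all automorphisms (resp., endomorphisms) of $X(M)$ carry $M$ into itself.

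A homomorphism $f:M\to N$ is an \emph{$\X$-strongly pure monomorphism} if every homomorphism from $M$ to a module in $\X$ factors through $f$. We will say that $M$ and $N$ are \emph{$\X$-subisomorphic} if there are such maps in both directions. For $M,N\in\X$, this means that each is isomorphic to a direct summand of the other. Let $\add N$ be the class of direct summands of the modules $N^n$, $n<\omega$. The module $N$ is \emph{$\X$-strongly purely closed} if all direct limits of split monomorphisms in $\add N$ are $\X$-strongly pure.

By \cite[Theorem 2.7]{GKaS}, if $\X$ is enveloping, two $\X$-subisomorphic $\X$-endomorphism invariant modules are isomorphic as soon as one of them is $\X$-strongly purely closed. For invariance under automorphisms, that paper settles only the injective and pure-injective envelopes. It leaves open the case of envelopes with right cotorsion endomorphism ring, and in particular that of cotorsion envelopes of flat modules \cite[Remark 3.3]{GKaS}. Zhang \cite{Zhang} later proved a Schr\"oder-Bernstein theorem for several classes of relative injective modules, that is, for modules which coincide with their envelopes.

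In Section 2 we show that \cite[Theorem 2.7]{GKaS} holds for $\X$-automorphism invariant modules with no additional hypothesis. We also reach the same conclusion, without strong pure closedness, when $\End(X(N))$ is a countably complete regular ring modulo its radical. This covers right and left cotorsion rings and answers the question above.

In Section 3 we find the exact range of such theorems. For a set $\I$ of monomorphisms, let $\Inj(\I)$ be the class of modules $Z$ such that $\Hom(i,Z)$ is onto for every $i\in\I$. The injective, pure-injective, cotorsion and FP-injective modules form classes of this kind. Our main result, Theorem \ref{main}, says that for $\X=\Inj(\I)$ the Schr\"oder-Bernstein problem has a positive solution for $\X$-automorphism invariant modules precisely when $\X$ consists of pure-injective modules. If it does not, there is a counterexample inside $\X$ itself. The case $\I=\emptyset$ is the result of \cite{AGS} quoted above. We finish with two examples which mark the limits of these theorems.

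Rings are associative with identity, and modules are unitary right modules over a fixed ring $R$ unless we say otherwise. Maps act on the left, and $J(S)$ is the Jacobson radical of a ring $S$. We work in ZFC, except in Example \ref{large}. Our general references are \cite{Goodearl,JL,Xu}, and \cite{Kunen} for set theory.

\section{The Schr\"oder-Bernstein problem for $\X$-automorphism invariant modules}

\noindent We begin with a standard observation.

\begin{lem}\label{split}
Let $f:M\to N$ be an $\X$-strongly pure monomorphism between modules having $\X$-envelopes. Then $Fv_M=v_Nf$ for some split monomorphism $F:X(M)\to X(N)$.
\end{lem}

\begin{proof}
Choose $F$ with $Fv_M=v_Nf$. The map $v_M$ factors through $f$, and the resulting map $N\to X(M)$ factors through $v_N$. So there is an $F'$ with $F'Fv_M=v_M$, and then $F'F$ is invertible.
\end{proof}

As in \cite{GKS}, we will use that a submodule invariant under automorphisms is invariant under sums of automorphisms. The finite sums of units of a ring $S$ form a subring. It contains every $t$ with $t^2=0$, since $t=(1+t)-1$. We consider two conditions on $S$.
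\begin{itemize}
\item[(B1)] If $S_S\cong S_S\oplus C\oplus C'$, then $S_S\cong S_S\oplus C$.
\item[(B2)] Every left invertible element of $S$ has a left inverse which is a sum of units.
\end{itemize}
If $S=\End(X)$, then $\Hom(X,-)$ is an equivalence between $\add X$ and the finitely generated projective $S$-modules. So (B1) may be read with $X$ in place of $S_S$.

\begin{prop}\label{transfer}
Let $M$ and $N$ be $\X$-subisomorphic $\X$-automorphism invariant modules. If $\End(X(N))$ satisfies {\rm (B1)} and {\rm (B2)}, then $M\cong N$.
\end{prop}

\begin{proof}
By Lemma \ref{split}, $X(M)\cong X(N)\oplus C$ and $X(N)\cong X(M)\oplus C'$ for some $C,C'$. Hence $X(M)\cong X(N)$ by (B1). We may thus assume that $M$ and $N$ are submodules of a common envelope $X$, both invariant under its automorphisms. By Lemma \ref{split}, there is a left invertible $F\in\End(X)$ with $F(M)\subseteq N$. Let $F'$ be a left inverse of $F$ which is a sum of units. Then $M=F'F(M)\subseteq F'(N)\subseteq N$. By symmetry, $M=N$.
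\end{proof}

Let us say that $C$ \emph{recurs} in a module $X$ if there are maps $\iota_n:C\to X$ and $\pi_n:X\to C$, $n<\omega$, with $\pi_n\iota_n=1_C$ and $\pi_m\iota_n=0$ for $m\ne n$. We call $X$ \emph{absorbing} if, whenever $C$ recurs in $X$, there is a direct summand $Q$ of $X$ with $Q\cong Q\oplus Q\cong Q\oplus C$. Such summands underlie the arguments of \cite{Bumby,GKaS,Zhang}, where they give (B1). The next lemma shows that they give (B2) as well.

\begin{lem}\label{absorb}
\begin{enumerate}
\item If $X$ is absorbing, then $\End(X)$ satisfies {\rm (B1)} and {\rm (B2)}.
\item If $S/J(S)$ satisfies {\rm (B1)} and {\rm (B2)}, then so does $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $X\cong X\oplus C\oplus C'$. Let $t,t'$ be the injection and projection of the first summand, and $\iota,\pi$ those of the second. The maps $t^n\iota$ and $\pi (t')^n$ show that $C$ recurs in $X$. So $X=Q\oplus K$ with $Q\cong Q\oplus Q\cong Q\oplus C$, and $X\cong X\oplus C$.

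Now let $F\in\End(X)$ be left invertible with cokernel $C$. Then $X\cong X\oplus C$, and we take $Q$ and $K$ as above. Choose $\sigma,\sigma'\in\End(Q)$ such that $\sigma'\sigma=1$ and the cokernel of $\sigma$ is isomorphic to $C$. The split monomorphisms $F$ and $\sigma\oplus1_K$ have isomorphic cokernels, so $uF=\sigma\oplus 1_K$ for an automorphism $u$ of $X$. Thus $(\sigma'\oplus1_K)u$ is a left inverse of $F$.

Write $Q=Q_1\oplus Q_2$ with $Q_1\cong Q_2$. A map $Q_i\to Q_j$, extended by zero to $X=Q_1\oplus Q_2\oplus K$, has square zero if $i\neq j$. If $i=j$, it is a product of two maps of square zero. Hence $\sigma'\oplus1_K=1_X+((\sigma'-1_Q)\oplus0)$ is a sum of units, and so is $(\sigma'\oplus1_K)u$.

(2) Finitely generated projective modules which are isomorphic modulo $J(S)$ are isomorphic. This gives (B1). Let $F\in S$ be left invertible. As units lift modulo $J(S)$, there is a sum of units $w$ with $wF\in1+J(S)$. Then $(wF)^{-1}w$ is the required left inverse.
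\end{proof}

We now give two sources of absorbing modules.

\begin{prop}\label{closed}
Let $\X$ be enveloping, and let $N$ be $\X$-automorphism invariant and $\X$-strongly purely closed. Then $X(N)$ is absorbing.
\end{prop}

\begin{proof}
Let $C$ recur in $X=X(N)$, so that $C\in\X$. For $m\ne n$, the map $\iota_m\pi_n$ has square zero, and so it preserves $N$. Therefore $\iota_n\pi_n=(\iota_n\pi_m)(\iota_m\pi_n)$ preserves $N$ too. Put $C_0=\pi_0(N)$. Then $\iota_n(C_0)\subseteq N$ and $\pi_n(N)=\pi_0\iota_0\pi_n(N)\subseteq C_0$, so $C_0$ recurs in $N$.

The inclusion $C_0\to C$ is an $\X$-envelope. Indeed, given $w:C_0\to Z\in\X$, extend $w\pi_0|_N$ to $X$ and compose with $\iota_0$ to get an extension of $w$. If $t\in\End(C)$ fixes $C_0$ pointwise, then $1+\iota_0(t-1)\pi_0$ fixes $N$ pointwise. So it is invertible, and hence so is $t$.

The map $(\iota_n):C_0^{(\omega)}\to N$ is the direct limit of the split monomorphisms $C_0^n\to N$, so it is $\X$-strongly pure. By Lemma \ref{split}, $Q=X(C_0^{(\omega)})$ is isomorphic to a direct summand of $X$. The class $\X$ is closed under finite direct sums, since such a sum is a retract of its envelope. Moreover, a finite direct sum of envelopes is an envelope \cite[Section 1.2]{Xu}. Thus $C_0^{(\omega)}\cong C_0^{(\omega)}\oplus C_0^{(\omega)}\cong C_0^{(\omega)}\oplus C_0$ yields $Q\cong Q\oplus Q\cong Q\oplus C$.
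\end{proof}

A von Neumann regular ring is \emph{countably complete} if every countable family in its lattice of principal right ideals has a supremum and an infimum. The infimum is then the intersection. Right or left self-injective regular rings are countably complete, since this lattice is complete for them \cite[Theorem 2.5 and Proposition 9.1]{Goodearl}. The next proof is a perspectivity argument of the kind familiar from complemented modular lattices; compare \cite{AH}.

\begin{prop}\label{regular}
If $T$ is a countably complete regular ring, then $T_T$ is absorbing.
\end{prop}

\begin{proof}
Let $C$ recur in $T_T$ and write $T=D\oplus\bigcap_n\ker\pi_n$. Compose each $\iota_n$ with the projection onto $D$, and restrict each $\pi_n$ to $D$. Then $C$ recurs in $D$, and now $\bigcap_n\ker\pi_n=0$. For $L\subseteq\omega$, let $D_L\subseteq D$ be the supremum of the $\im\iota_n$, $n\in L$. The kernel of a map $D\to C$ is a principal right ideal. So if such a map vanishes on countably many principal right ideals, it vanishes on their supremum. In particular, $\pi_m(D_L)=0$ for $m\notin L$. Since finitely generated right ideals are principal, it follows that $D_{L\cup L'}=D_L\oplus D_{L'}$ for disjoint $L$ and $L'$.

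Let $n\mapsto n'$ be a bijection between disjoint sets $L$ and $L'$. Let $G$ be the supremum of the $\im(\iota_n+\iota_{n'})$, $n\in L$. Then $G+D_L=D_{L\cup L'}=G+D_{L'}$. The maps $\pi_n$ and $\pi_{n'}$ agree on $G$, so all the $\pi_m$ vanish on $G\cap D_L$ and on $G\cap D_{L'}$. Both intersections are therefore zero, and $D_L\cong D_{L\cup L'}/G\cong D_{L'}$.

Taking for $L'$ the odd numbers, we see that the modules $D_L$, with $L$ an infinite set of even numbers, are all isomorphic. As $D_{\{0\}}\cong C$, the summand $Q=D_{\{0,2,4,\dots\}}$ satisfies $Q\cong Q\oplus Q\cong Q\oplus C$.
\end{proof}

Our first theorem follows.

\begin{theorem}\label{local}
Let $M$ and $N$ be $\X$-subisomorphic $\X$-automorphism invariant modules, and let $S=\End(X(N))$. Then $M\cong N$ in each of the following cases.
\begin{enumerate}
\item $\X$ is enveloping, and $N$ or $X(N)$ is $\X$-strongly purely closed.
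\item $S/J(S)$ is a countably complete regular ring.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), apply Proposition \ref{closed} to $N$ or to $X(N)$, which is its own envelope. In case (2), apply Proposition \ref{regular} to $S/J(S)$. In both cases $S$ satisfies (B1) and (B2) by Lemma \ref{absorb}, and Proposition \ref{transfer} applies.
\end{proof}

In particular, we obtain the extension proposed in \cite[Remark 3.3]{GKaS}.

\begin{cor}\label{flat}
\begin{enumerate}
\item If $M$ and $N$ are $\X$-subisomorphic $\X$-automorphism invariant modules and $\End(X(N))$ is a right or left cotorsion ring, then $M\cong N$.
\item If $M$ and $N$ are flat modules invariant under automorphisms of their cotorsion envelopes, and each embeds purely in the other, then $M\cong N$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) A right (left) cotorsion ring is regular and right (left) self-injective modulo its radical \cite{GH}.

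(2) Let $\X$ be the class of cotorsion modules, which is enveloping \cite{BEE,Xu}. A monomorphism with flat cokernel is $\X$-strongly pure. This applies to the two embeddings, and to any direct limit of split monomorphisms in $\add N$. Now use Theorem \ref{local}(1).
\end{proof}

\section{The Schr\"oder-Bernstein problem for injectivity classes}

\noindent The endomorphism ring of a pure-injective module is regular and right self-injective modulo its radical \cite[Chapter 7]{JL}. So Theorem \ref{local} applies to every class of pure-injective modules. The purpose of this section is to prove a converse.

Until the end of the proof of Proposition \ref{trace}, we fix the following data:
\begin{itemize}
\item a set $\I$ of monomorphisms and a module $H\in\Inj(\I)$ which is not pure-injective;
\item a countable ring $A$ with free additive group, and an additive map $\tr:A\to\mathbb Z$ such that $\tr(ab)=\tr(ba)$ for all $a,b$.
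\end{itemize}
We will build an $(A,R)$-bimodule $Y\in\Inj(\I)$ on which no element of trace $1$ acts as a commutator of $R$-endomorphisms. Imposing a ring on a module in order to obtain bad decompositions is Corner's method, used also in \cite{AGS}. Diagonalization at a strong limit cardinal goes back to Shelah; see \cite{Shelah,DG}. Here we must also adjoin the extensions required by $\I$, whose effect on $\End(Y)$ we cannot describe. For this reason we only keep track of a trace.

Recall that $H$ is pure-injective if and only if, for every cardinal $\theta$, the summation map $H^{(\theta)}\to H$ extends to $H^\theta$ \cite[Theorem 7.1]{JL}. Let $\theta$ be the least cardinal for which it does not extend. Then $\theta$ is infinite. It is also regular: otherwise we could partition $\theta$ into fewer than $\theta$ blocks of size less than $\theta$, sum over each block, and sum the results. By minimality,
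\begin{itemize}
\item[$(*)$] a map $H^{(\theta)}\to H$ with fewer than $\theta$ nonzero components extends to $H^\theta$.
\end{itemize}
Indeed, project onto the relevant coordinates, apply the components, and sum. Let $\N$ be the set of $v\in\End(H)$ such that the map $H^{(\theta)}\to H$ with all components equal to $v$ extends to $H^\theta$. This is an additive subgroup of $\End(H)$, and $1_H\notin\N$.

Choose a cardinal $\kappa=\kappa^\theta>\theta$ which bounds $|\I|$, $|H^\theta|$ and the cardinalities of the codomains of the maps in $\I$. A set will be called \emph{small} if it has at most $\kappa$ elements. Let $\lambda>\kappa$ be a strong limit cardinal of cofinality $\theta$, and put $\chi=2^\lambda$. Then
$$\lambda^{<\theta}=\lambda,\qquad \lambda^\theta=\chi=\chi^\lambda,\qquad \operatorname{cf}\chi>\lambda .$$

A \emph{cell} $i:P\to P'$ is the map $0\to H$, a member of $\I$, or the inclusion $H^{(\theta)}\to H^\theta$. Tensor products will be over $\mathbb Z$. As a map of $R$-modules, $A\otimes i$ is a direct sum of copies of $i$, indexed by a basis of $A$. For each cell $i$ and each $R$-linear $w:A\otimes P\to H$ which extends along $A\otimes i$, fix one extension $w^\sharp$, with $0^\sharp=0$.

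We construct a continuous chain $(Y_\alpha)_{\alpha\le\chi}$ of $(A,R)$-bimodules with $Y_0=0$, and put $Y=Y_\chi$. At stage $\alpha<\chi$ we choose a cell $i_\alpha:P_\alpha\to P'_\alpha$ and a bimodule map $g_\alpha:A\otimes P_\alpha\to Y_\alpha$. We let $Y_{\alpha+1}\supseteq Y_\alpha$ be the pushout of $A\otimes i_\alpha$ and $g_\alpha$, with structure map $h_\alpha:A\otimes P'_\alpha\to Y_{\alpha+1}$. All other maps below are only assumed to be $R$-linear. To extend $q:Y_\alpha\to H$ to $Y_{\alpha+1}$ is the same as to choose an extension $qh_\alpha$ of $qg_\alpha$ along $A\otimes i_\alpha$.

We say that $q:Y_\gamma\to H$ is \emph{standard} at $\alpha<\gamma$ if $qh_\alpha=(qg_\alpha)^\sharp$. A \emph{thin family} in $Y_\gamma$ is a family $(y_\xi,s_\xi)_{\xi<\lambda}$ of maps $y_\xi:H\to Y_\gamma$ and pairwise disjoint small sets $s_\xi\subseteq\gamma$ with the following property: if $q:Y_\gamma\to H$ is standard at all points of $s_\xi$, then $qay_\xi=0$ for all $a\in A$.

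For $\gamma<\chi$, the module $Y_\gamma$ sets three kinds of tasks. Each is carried out at a stage $\alpha\ge\gamma$, as follows.
\begin{itemize}
\item[(T1)] One task is to add a generator: take $i_\alpha=(0\to H)$. We call $\alpha$ a \emph{generator stage}.
\item[(T2)] For each $i:P\to P'$ in $\I$ and each $g:P\to Y_\gamma$, take $i_\alpha=i$ and $g_\alpha(a\otimes z)=ag(z)$.
\item[(T3)] For each thin family $(y_\xi,s_\xi)$ in $Y_\gamma$, choose $\Xi\subseteq\lambda$ of cardinality $\theta$ and identify it with $\theta$. Take $i_\alpha=(H^{(\Xi)}\to H^\Xi)$ and $g_\alpha(a\otimes(z_\xi))=\sum_{\xi\in\Xi}ay_\xi(z_\xi)$. We call $\alpha$ a \emph{ladder}, and the sets $s_\xi$, $\xi\in\Xi$, its \emph{rungs}. Their union is denoted by $C_\alpha$.
\end{itemize}
In (T3) we choose $\Xi$ so that
\begin{itemize}
\item[$(**)$] for every ladder $\beta<\alpha$, fewer than $\theta$ rungs of $\alpha$ meet $C_\beta$.
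\end{itemize}
Let us check that this is possible. The tree of sequences in $\lambda$ of length less than $\theta$ has $\lambda$ nodes and $\chi$ branches of length $\theta$. So there is a family of $\chi$ subsets of $\lambda$ of size $\theta$, any two of which share fewer than $\theta$ points. For a ladder $\beta<\alpha$, the set $\{\xi:s_\xi\cap C_\beta\neq\emptyset\}$ is small. It has at most $\kappa^\theta=\kappa$ subsets of size $\theta$, so it meets at most $\kappa$ members of the family in $\theta$ points. Altogether, at most $\kappa\cdot|\alpha|<\chi$ members are excluded.

Since $|Y_\gamma|\le\chi=\chi^\lambda$, each $Y_\gamma$ sets at most $\chi$ tasks. Partition $\chi$ in advance into sets $Z_\gamma$, $\gamma<\chi$, of cardinality $\chi$. Once $Y_\gamma$ is built, map $Z_\gamma\setminus\gamma$ onto its tasks, and carry them out at the corresponding stages. At the stages in $Z_\gamma\cap\gamma$, add a generator. This completes the construction. There are $\chi$ generator stages. A map from a small module to $Y$ lands in some $Y_\gamma$ with $\gamma<\chi$, so (T2) gives $Y\in\Inj(\I)$.

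For $L\subseteq\chi$, put $Y_L=\sum_{\alpha\in L}\im h_\alpha$. This agrees with the previous notation when $L$ is an ordinal, and $Y_L$ is small if $L$ is. A ladder \emph{clings} to $L$ if $\theta$ of its rungs meet $L$. We call $L$ \emph{closed} if it contains all the ladders clinging to it, and $\im g_\alpha\subseteq Y_{L\cap\alpha}$ for all $\alpha\in L$.

\begin{lem}\label{hull}
A finite union of closed sets is closed. Every small subset of $\chi$ is contained in a small closed set.
\end{lem}

\begin{proof}
The first assertion holds because $\theta$ is infinite. Let $L$ be small. For each ladder $\alpha$ clinging to $L$, form a set $T_\alpha\subseteq L\cap C_\alpha$ by taking one point from each of $\theta$ rungs. By $(**)$, $T_\alpha\not\subseteq C_\beta$ for ladders $\beta<\alpha$. So the sets $T_\alpha$ are distinct, and at most $\kappa^\theta=\kappa$ ladders cling to $L$. Hence there is a small $L'\supseteq L$ which contains these ladders and satisfies $\im g_\alpha\subseteq Y_{L'\cap\alpha}$ for $\alpha\in L$. Iterate this operation $\theta^+$ times, taking unions at limit steps. The resulting set is small. It is closed because each of its subsets of size $\theta$ is contained in an earlier step.
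\end{proof}

\begin{lem}\label{extend}
\begin{enumerate}
\item Let $q:Y_\alpha\to H$ be standard at all points of $\alpha\setminus L$. Unless $\alpha$ is a ladder clinging to $L$, the map $q$ has an extension to $Y_{\alpha+1}$ which is standard at $\alpha$.
\item Let $L\subseteq\gamma$ be closed and let $q,q':Y_\gamma\to H$. Assume that, for each $\alpha\in L$, either $qh_\alpha=q'h_\alpha$ or both maps are standard at $\alpha$. Then $q$ and $q'$ agree on $Y_L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to see that $qg_\alpha$ extends along $A\otimes i_\alpha$. This is clear for (T1), and it follows from $H\in\Inj(\I)$ for (T2). For (T3), we have $qay_\xi=0$ whenever $s_\xi$ misses $L$. So $(*)$ applies to $(qay_\xi)_{\xi\in\Xi}$ for each element $a$ of a basis of $A$.

(2) We show that $qh_\alpha=q'h_\alpha$ by induction on $\alpha\in L$. The induction hypothesis gives $qg_\alpha=q'g_\alpha$, and this settles the case in which both maps are standard at $\alpha$.
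\end{proof}

For a generator stage $\alpha$, define $x_\alpha:H\to Y$ by $x_\alpha(z)=h_\alpha(1\otimes z)$. No ladder clings to $\{\alpha\}$. So Lemma \ref{extend}(1) gives, by recursion, a map $f_\alpha:Y\to H$ which is standard at all stages other than $\alpha$ and satisfies
$$f_\alpha ax_\alpha=\tr(a)1_H\qquad(a\in A).$$
The zero map is standard everywhere. Hence, by Lemma \ref{extend}(2), $f_\alpha$ vanishes on $Y_L$ whenever $L$ is closed and $\alpha\notin L$.

Let now $B$ be any countable subring of $\End_R(Y)$ containing the image of $A$. We denote an element of $A$ and its image by the same letter.

\begin{lem}\label{select}
There are an additive map $\tau:B\to\End(H)$ with $\tau(a)=\tr(a)1_H$ for $a\in A$, an ordinal $\gamma<\chi$, a small closed set $r\subseteq\gamma$, pairwise disjoint small sets $s_\xi\subseteq\gamma\setminus r$, and maps $u_\xi:H\to Y$, $p_\xi:Y\to H$ $(\xi<\lambda)$, such that for all $b\in B$:
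\begin{enumerate}
\item $r\cup s_\xi$ is closed, and $\im(bu_\xi)\subseteq Y_{r\cup s_\xi}$;
\item $p_\xi b$ vanishes on $Y_r$, $p_\xi bu_\xi=\tau(b)$, and $p_\xi bu_\eta=0$ for $\eta\ne\xi$;
\item $qbu_\xi=0$ for every $q:Y_\gamma\to H$ which is standard on $s_\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
There are at most $2^\kappa<\lambda$ maps $B\to\End(H)$. So there is a set $G$ of $\lambda$ generator stages such that $\tau(b)=f_\alpha bx_\alpha$ does not depend on $\alpha\in G$. For $\alpha\in G$, choose a small closed set $L_\alpha\ni\alpha$ with $\im(bx_\alpha)\subseteq Y_{L_\alpha}$ for all $b\in B$.

We first shrink $G$, keeping its cardinality, so that the sets $L_\alpha\setminus r$ are pairwise disjoint for some small set $r$. Choose cardinals $\lambda_j=(2^{\nu_j})^+<\lambda$, $j<\theta$, cofinal in $\lambda$ and with $\nu_j\ge\kappa+\sum_{i<j}\lambda_i$. By the $\Delta$-system lemma \cite[Theorem II.1.6]{Kunen}, any family of $\lambda_j$ small sets has a subfamily of size $\lambda_j$ whose pairwise intersections are all equal. So there are disjoint sets $G_j\subseteq G$ of size $\lambda_j$, and small sets $r_j$, with $L_\alpha\cap L_\beta=r_j$ for distinct $\alpha,\beta\in G_j$. Remove from $G_j$ those $\alpha$ for which $L_\alpha\setminus r_j$ meets some $L_\beta$ with $\beta\in\bigcup_{i<j}G_i$. At most $\nu_j$ elements are removed. The union of the remaining sets, together with $r=\bigcup_jr_j$, is as required.

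Enlarge $r$ to a small closed set. Choose a small closed $r'\supseteq r$ with $b(Y_r)\subseteq Y_{r'}$ for all $b\in B$, and remove the points of $r'$ from $G$. Then $f_\alpha b$ vanishes on $Y_r$ for $\alpha\in G$. For distinct $\alpha,\beta\in G$ we have $\alpha\in L_\alpha\setminus r$, so $\alpha\notin L_\beta$ and $f_\alpha bx_\beta=0$. Since $\operatorname{cf}\chi>\lambda$, some $\gamma<\chi$ contains $r$ and all the $L_\alpha$, $\alpha\in G$.

For $\alpha\in G$, put
$$\Gamma_\alpha=\{(q|_{Y_r},(qbx_\alpha)_{b\in B})\mid q:Y_\gamma\to H\text{ is standard on }L_\alpha\setminus r\}.$$
By Lemma \ref{extend}(2), the first entry of a pair in $\Gamma_\alpha$ determines the second. There are at most $2^{2^\kappa}<\lambda$ possible sets $\Gamma_\alpha$. Hence $G$ contains $\lambda$ disjoint two-element sets $\{\alpha_\xi,\beta_\xi\}$ with $\Gamma_{\alpha_\xi}=\Gamma_{\beta_\xi}$. Put
$$u_\xi=x_{\alpha_\xi}-x_{\beta_\xi},\qquad p_\xi=f_{\alpha_\xi},\qquad s_\xi=(L_{\alpha_\xi}\cup L_{\beta_\xi})\setminus r.$$
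Properties (1) and (2) follow from the choices above. If $q$ is standard on $s_\xi$, the pairs it defines in $\Gamma_{\alpha_\xi}$ and $\Gamma_{\beta_\xi}$ have the same first entry. So they are equal, which is (3).
\end{proof}

The key point is that $\tau$ is a trace modulo $\N$.

\begin{prop}\label{trace}
We have $\tau(bc-cb)\in\N$ for all $b,c\in B$. Consequently, if $e\in A$ and $\tr(e)=1$, then $e$ does not act on $Y$ as $\psi\varphi-\varphi\psi$ for any $\varphi,\psi\in\End_R(Y)$.
\end{prop}

\begin{proof}
We first prove the following claim: \emph{if $c\in B$ and $\tau(ac-ca)\in\N$ for all $a\in A$, then $\tau(bc-cb)\in\N$ for all $b\in B$.}

Split the family given by Lemma \ref{select} into two disjoint families $(u_\xi,p_\xi,s_\xi)$ and $(u'_\xi,p'_\xi,s'_\xi)$, each indexed by $\lambda$. Put
$$y_\xi=cu_\xi-u'_\xi,\qquad q_\xi=p_\xi+p'_\xi c,\qquad t_\xi=s_\xi\cup s'_\xi.$$
Then $r\cup t_\xi$ is closed and $q_\xi$ vanishes on $Y_r$. For all $b\in B$ we have
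\begin{equation}\label{coeff}
\im(by_\xi)\subseteq Y_{r\cup t_\xi}\quad\text{and}\quad q_\xi by_\xi=\tau(bc-cb).
\end{equation}
By Lemma \ref{select}(3), $(y_\xi,t_\xi)_{\xi<\lambda}$ is a thin family in $Y_\gamma$. Let $\delta\ge\gamma$ be a stage at which it was treated, and let $\Xi$ be the set chosen there. Put $L=r\cup C_\delta=r\cup\bigcup_{\xi\in\Xi}t_\xi$. Note that $L\subseteq\gamma$.

No ladder $\beta\notin L\cup\{\delta\}$ clings to $L$. Indeed, such a $\beta$ clings neither to $r$ nor to any $r\cup t_\xi$ with $\xi\in\Xi$, as these sets are closed. If $\beta>\delta$, then fewer than $\theta$ of its rungs meet $C_\delta$, by $(**)$. If $\beta<\delta$, then by $(**)$ fewer than $\theta$ of the sets $t_\xi$, $\xi\in\Xi$, meet $C_\beta$. Each of them meets fewer than $\theta$ rungs of $\beta$, and $\theta$ is regular. So in both cases fewer than $\theta$ rungs of $\beta$ meet $L$.

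We now define by recursion a map $q:Y\to H$ which is standard outside $L$ and agrees with $q_\xi$ on $Y_{r\cup t_\xi}$ for every $\xi\in\Xi$. Suppose that $q$ is defined on $Y_\alpha$.
\begin{itemize}
\item If $\alpha\in r\cup t_\xi$ with $\xi\in\Xi$, then $qg_\alpha=q_\xi g_\alpha$, as $r\cup t_\xi$ is closed. So we may put $qh_\alpha=q_\xi h_\alpha$. For $\alpha\in r$ this is zero, whichever $\xi$ is used.
\item If $\alpha=\delta$, then for each $a\in A$ the maps $qay_\xi$, $\xi\in\Xi$, are all equal to $\tau(ac-ca)$, by \eqref{coeff}. This element lies in $\N$. So $qg_\delta$ extends along $A\otimes i_\delta$, and we take the standard extension.
\item At any other stage we apply Lemma \ref{extend}(1).
\end{itemize}
For $b\in B$, consider the map $H^\Xi\to H$ given by $z\mapsto qbh_\delta(1\otimes z)$. By \eqref{coeff}, its restriction to the $\xi$-th coordinate is $qby_\xi=\tau(bc-cb)$. Therefore $\tau(bc-cb)\in\N$, and the claim is proved.

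We apply the claim twice. Every $c\in A$ satisfies its hypothesis, because $\tr(ac-ca)=0$. Thus $\tau(ba-ab)\in\N$ for all $a\in A$ and $b\in B$. This says that every element of $B$ satisfies the hypothesis, and the first assertion follows.

Finally, suppose that $e$ acts as $\psi\varphi-\varphi\psi$, and take $B$ containing $\varphi$ and $\psi$. Then $1_H=\tau(e)\in\N$, a contradiction.
\end{proof}

We now have everything needed for our main result.

\begin{theorem}\label{main}
Let $R$ be any ring, $\I$ a set of monomorphisms of $R$-modules, and $\X=\Inj(\I)$. The following are equivalent.
\begin{enumerate}
\item Any two $\X$-subisomorphic $\X$-automorphism invariant modules are isomorphic.
\item Any two $\X$-subisomorphic $\X$-endomorphism invariant modules are isomorphic.
\item Any two modules in $\X$, each isomorphic to a direct summand of the other, are isomorphic.
\item Every module in $\X$ is pure-injective.
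\end{enumerate}
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear, since a module in $\X$ is its own envelope. As noted at the beginning of this section, (4)$\Rightarrow$(1) follows from Theorem \ref{local}(2).

Assume that (4) fails. We take for $A$ a countable integral version of a ring used in \cite{DER}; see also \cite[Section 2]{DR}. Let $\sigma$ and $\sigma^*$ be the forward and backward shifts on $\mathbb Z^{(\omega)}$, and let $T$ be the ring they generate. In terms of matrix units, $\sigma^*\sigma=1$ and $\sigma\sigma^*=1-e_{00}$. The matrices with finitely many nonzero entries form an ideal $F$ of $T$. The matrix units, together with $1$ and the positive powers of $\sigma$ and $\sigma^*$, form a $\mathbb Z$-basis of $T$. Put
$$A=\{(a,b)\in T\times T\mid a-b\in F\},\qquad \tr(a,b)=\operatorname{Tr}(a-b).$$
Additively, $A\cong T\oplus F$ is countable and free. We have $\operatorname{Tr}[F,T]=0$ and
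$$[a,a']-[b,b']=[a-b,a']+[b,a'-b'],$$
so $\tr$ vanishes on commutators. Let $Y\in\X$ be the bimodule constructed above.

Put $v=(\sigma,\sigma)$, $v^*=(\sigma^*,\sigma^*)$, $e=(e_{00},0)$ and $e'=(0,e_{00})$. Then $v^*v=1$, and $vv^*,e,e'$ are orthogonal idempotents with sum $1$. Thus $Y'=(1-e)Y=vY\oplus e'Y$ is a direct summand of $Y$, so it belongs to $\X$, and $Y\cong vY$ is isomorphic to a direct summand of $Y'$. An isomorphism $Y\cong Y'$ would give $\varphi,\psi\in\End_R(Y)$ with $\psi\varphi=1$ and $\varphi\psi=1-e$. Since $\tr(e)=1$, this contradicts Proposition \ref{trace}. So (3) fails.
\end{proof}

Let $\mathcal S$ be a set of modules, and write each of them as $P/K$ with $P$ free. The modules $Z$ with $\Ext^1(\mathcal S,Z)=0$ are those injective with respect to the inclusions $K\to P$. So the theorem applies to the right-hand class of any cotorsion pair generated by a set. We single out two cases.

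\begin{cor}
\begin{enumerate}
\item Let $\X$ be the class of cotorsion modules. Any two $\X$-subisomorphic $\X$-automorphism invariant modules are isomorphic if and only if every cotorsion module is pure-injective.
\item If $R$ is not right noetherian, there are non-isomorphic FP-injective modules, each isomorphic to a direct summand of the other.
\end{enumerate}
\end{cor}

\begin{proof}
The flat cotorsion pair is generated by a set \cite{BEE}, which gives (1). An FP-injective pure-injective module is injective, and all FP-injective modules are injective only if $R$ is right noetherian \cite{Megibben}. This gives (2).
\end{proof}

The proof of Proposition \ref{transfer} shows that $\X$-subisomorphic $\X$-endomorphism invariant modules are isomorphic as soon as their envelopes are. Our first example shows that this is false for $\X$-automorphism invariant modules. So (B2) cannot be omitted, and the implication (3)$\Rightarrow$(1) of Theorem \ref{main} does not hold for one pair of modules at a time.

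\begin{exam}
Let $k$ be a field and $S$ the $k$-algebra generated by the shifts $\sigma,\sigma^*$ on $k^{(\omega)}$. Factoring out the finite matrices gives a surjection $\rho:S\to k[t,t^{-1}]$ with $\rho(\sigma)=t$. If $u$ is a unit of $S$, then $\rho(u)=ct^n$ with $c\in k^\times$. The Fredholm index of $u$ is then $-n$, so $n=0$.

Let $R=\left(\begin{smallmatrix}k&S\\0&S\end{smallmatrix}\right)$. An $R$-module is a $k$-linear map $V\to W$ from a vector space to an $S$-module. Let $\X$ consist of the surjective ones. This is the class of modules injective with respect to the inclusion $(0\to S)\subseteq(k\to S)$. Every module $V\to W$ has the monomorphic $\X$-envelope $V\oplus C\to W$, where $C$ is a vector space complement to the image of $V$. Indeed, a map to a module in $\X$ extends to $C$ by lifting. An endomorphism fixing $V$ and $W$ induces the identity on $(V\oplus C)/V$, so it is invertible.

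Let $M$ and $N$ be the inclusions of $V=\rho^{-1}(k[t])$ and $V'=\rho^{-1}(tk[t])$ in $S$. Both have the envelope $X=(1_S:S\to S)$, whose endomorphisms are the left multiplications by elements of $S$. Every unit $u$ satisfies $uV=V$ and $uV'=V'$, so $M$ and $N$ are $\X$-automorphism invariant. The maps $1:N\to M$ and $\sigma:M\to N$ extend to split monomorphisms of $X$, so they are $\X$-strongly pure. But an isomorphism $M\to N$ would be a unit $u$ with $uV=V'$, and $V\ne V'$.
\end{exam}

Our second example shows that, if ZFC is consistent, Theorem \ref{main} cannot be proved for all classes providing monomorphic envelopes. The idea of realizing the dual of a familiar category in the absence of measurable cardinals goes back to Isbell \cite{Isbell}.

\begin{exam}\label{large}
Assume that there are no measurable cardinals. Let $k=\mathbb F_2$ and $R=k\langle x,y\rangle$. Make $W=k[x]$ an $R$-module by letting $x$ act by multiplication and $y$ by $f\mapsto f(0)$. Then $\End_R(W)=k$. The $k[x]$-module $W$ is slender, so by \L o\'s's theorem every homomorphism $W^L\to W$ depends on finitely many coordinates \cite[Chapter III]{EM}. Thus $W$ is not pure-injective, and $\Hom_k(-,W)$ is a duality between vector spaces and powers of $W$. An injective $R$-module $E$ satisfies $Ex=E$, and so $\Hom_R(E,W)=0$.

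Let $\X$ be the class of modules isomorphic to some $W^L\oplus E$ with $E$ injective. It is closed under direct summands, because $E$ is fully invariant in $W^L\oplus E$ and summands of powers of $W$ are powers of $W$. Given a module $M$, a basis $L$ of $\Hom_R(M,W)$ defines a map $\rho:M\to W^L$. Every map from $M$ to a power of $W$ factors uniquely through $\rho$. Let $E$ be the injective envelope of $\ker\rho$, and extend $\ker\rho\to E$ to $M$. We get a monomorphism $M\to W^L\oplus E$ through which all maps from $M$ to modules in $\X$ factor. An endomorphism of $W^L\oplus E$ fixing $M$ induces an automorphism of $E$ and the identity on the quotient $W^L$. So this monomorphism is an $\X$-envelope.

Modulo its radical, $\End(W^L\oplus E)$ is $\End_k(k^{(L)})^{\rm op}\times\End(E)/J(\End(E))$, which is a countably complete regular ring. By Theorem \ref{local}(2), the class $\X$ satisfies conditions (1)--(3) of Theorem \ref{main}. It does not satisfy (4).
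\end{exam}

\begin{remark}
We do not know whether conditions (1) and (3) of Theorem \ref{main} remain equivalent for enveloping classes which are not of the form $\Inj(\I)$ for a set $\I$.
\end{remark}

\end{document}
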